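\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\Caux}{C_{\mathrm{aux}}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\Aunif}{\textup{[A$\star$unif]}}
\newcommand{\Arho}{\textup{[A$\star\rho$]}}
\newcommand{\Aalpha}{\textup{[A$\star\alpha$]}}

\title{Optimal oracle inequalities for the MLE in misspecified\\ hidden Markov models, without forgetting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
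We study the penalized maximum likelihood estimator over nonparametric hidden Markov models when the data come from a stationary process that may lie outside the models. The error is measured by the Kullback--Leibler divergence rate. Under the assumptions of Leh\'ericy (2021), we reduce the residual term of his oracle inequality from $(\log n)^{10}/n$ to $(\log n)^2/n$, and the penalty per parameter from $(\log n)^{17}\log\log n/n$ to $(\log n)^4/n$. Both orders are optimal. We also remove the forgetting assumption and allow polynomially small transition probabilities. Under exponential strong mixing alone, the price is exactly one more factor $\log n$. A further inequality holds for every stationary process and has the optimal order for every rate of absolute regularity.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a sample $(Y_1,\dots,Y_n)$ from a stationary process with unknown law $\Pb^*$ is fitted by maximum likelihood, within a family that need not contain $\Pb^*$. One then hopes that the fitted law predicts almost as well as the best member of the family. This paper determines how large the difference can be when the family is a union of finite state space hidden Markov models (HMMs) and the model is chosen by penalization.

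In an HMM, an unobserved Markov chain selects at each time the density from which the observation is drawn. The resulting process has infinite memory. This makes HMMs good approximating families, and it also makes their likelihood hard to analyse. The maximum likelihood estimator (MLE) has been studied asymptotically by \citet{Leroux} in parametric models, by \citet{MF} and \citet{DM} under misspecification, and by \citet{AHL} in nonparametric models.

Our starting point is the finite sample theory of \citet{Leh}. His main theorem bounds the divergence rate $\KK(\hat\theta)$ of the penalized MLE by $1+\eta$ times the best penalized approximation error, plus a residual of order $(\log n)^{10}/(\eta n)$. The penalty is of order at least $(\log n)^{17}\log\log n/(\eta n)$ per parameter. The true process must be exponentially $\rho$-mixing, and its conditional densities must forget the past exponentially fast, uniformly over trajectories. The transition probabilities of a model with $K$ states must lie within a factor of order $\log n$ of $1/K$, which excludes sparse or persistent chains.

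To our knowledge this is still the best available bound on $\KK(\hat\theta)$, since later work concerns other losses. The closest result is that of \citet{ALR}. They need no mixing, but they control a random loss, the average conditional divergence along the observed trajectory, and they require Lipschitz bounds on the conditional log-densities. \citet{Lec} estimates the law of a fixed number of consecutive observations in Hellinger distance. \citet{HJW} obtain minimax prediction rates for well-specified HMMs, with a predictor that lies outside the model. The method of \citet{BC} bounds a R\'enyi divergence on path space \citep[see][]{Nem}, and converting it to $\KK$ requires a separate argument.

Let us describe our result when the emission densities lie between $n^{-a}$ and $n^a$, the transition probabilities exceed $n^{-a}$, and the entropy constants are polynomial in $n$. With probability at least $1-e^{-t}-2n^{-2}$,
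\[
\KK(\hat\theta)\le(1+\eta)\inf_S\Big\{\inf_{\theta\in S}\KK(\theta)+C\kappa\,\dim(S)\frac{(\log n)^2}{n}\Big\}+A\kappa\, t\,\frac{\log n}{n}.
\]
One can take $\kappa=1/\eta$ for a class of processes that contains those of \citet{Leh}, all irreducible aperiodic finite HMMs, and all exponentially $\phi$-mixing processes. One can take $\kappa=(\log n)/\eta$ for every exponentially $\alpha$-mixing process. No estimator with values in the model does better in either case. We also cover arbitrary rates of $\beta$-mixing.

The proof never uses the stability of a filter. It uses the fact that the log-likelihood of an HMM is almost additive over time intervals, in the spirit of the subadditivity argument of \citet{Leroux}. Two parameters $\theta$ and $\bar\theta$ are compared on blocks whose length is inversely proportional to $\KK(\theta)+\KK(\bar\theta)$. At that scale the defect of additivity is proportional to the loss, which gives fast rates. As in \citet{Mas}, the true density serves as a pivot for bounding fluctuations by divergences. Here it enters only through Doob's inequality, so it need not forget its past.

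Section~\ref{sec:not} gives the framework and Section~\ref{sec:main} the results. Section~\ref{sec:persp} lists what remains open. The oracle inequalities are proved in Section~\ref{sec:proof}. Appendix~\ref{app:low} contains the proofs of the lower bound and of the rates for mixtures, and Appendix~\ref{app:conc} proves the concentration inequality used in Section~\ref{sec:proof}.

\section{Notations and assumptions}\label{sec:not}

Intervals are intervals of integers, $Y_I=(Y_i)_{i\in I}$, $Y_a^c=Y_{[a,c]}$ and $[K]=\{1,\dots,K\}$. We assume $n\ge4$.

\subsection{Hidden Markov models and the model selection estimator}

Let $\mathcal Y$ be a Polish space with a probability measure $\lambda$. An HMM is a parameter $\theta=(K,\pi,Q,\gamma)$, where $\pi$ is a law on $[K]$, $Q$ is a transition matrix, and $\gamma_1,\dots,\gamma_K$ are densities with respect to $\lambda$. Its likelihood is
\begin{equation}\label{eq:lik}
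p_\theta(y_1^k)=\sum_{x_1,\dots,x_k}\pi(x_1)\gamma_{x_1}(y_1)\prod_{i=2}^kQ(x_{i-1},x_i)\gamma_{x_i}(y_i).
\end{equation}
For $K\ge1$ and $M$ in a countable set, let $S_{K,M}$ be a set of HMMs with $K$ states. It may be empty and may depend on $n$. Let $\Sb$ be the union of these models. The estimator is any measurable choice of
\[
(\hat K,\hat M,\hat\theta)\in\operatorname*{arg\,max}_{K,\,M,\ \theta\in S_{K,M}}\Big\{\frac1n\log p_\theta(Y_1^n)-\pen(K,M)\Big\},
\]
which we assume to exist.

\subsection{Assumptions on the true distribution}

Throughout, $(Y_i)_{i\in\mathbb Z}$ is stationary with law $\Pb=\Pb^*$, and each $Y_1^k$ has a density $p^*$ with respect to $\lambda^{\otimes k}$. Let $\F_c=\sigma(Y_i,i\le c)$ and $\F^c=\sigma(Y_i,i\ge c)$. For $d\ge1$, set
\[
\Delta_c(d)=\operatorname*{ess\,sup}_{E\in\F^{c+d}}|\Pb(E\mid\F_c)-\Pb(E)|,\qquad \beta(d)=\E\Delta_0(d),\qquad \phi(d)=\|\Delta_0(d)\|_\infty .
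\]
Let $\rho(d)$ be the maximal correlation between $\F_0$ and $\F^d$, and let $\alpha(d)$ be the supremum of $|\Pb(E\cap E')-\Pb(E)\Pb(E')|$ over $E\in\F_0$ and $E'\in\F^d$. Recall that $4\alpha\le\rho\le2\sqrt\phi$ and $\alpha\le\beta$ \citep{Bra}. Recall also that $|\mathrm{Cov}(f,f')|\le4\alpha(d)\|f\|_\infty\|f'\|_\infty$ when $f$ is $\F_0$-measurable and $f'$ is $\F^d$-measurable.

We use at most one of the following assumptions at a time.
\begin{description}
\item[\Aalpha] There exist $C_*,c_*>0$ such that $\alpha(d)\le C_*e^{-c_*d}$ for all $d$.
\item[\Arho] There exist $C_*,c_*>0$ such that $\rho(d)\le C_*e^{-c_*d}$ for all $d$.
\item[\Aunif] Either $\sum_d\sqrt{\phi(d)}<\infty$, or $Y_i=f(\xi_i)$ for a stationary process $\xi$ that has summable $\rho$-mixing coefficients and satisfies, for some $\Gamma\ge1$,
\begin{equation}\label{eq:qm}
\E[F\mid \xi_i,\ i\le0]\le\Gamma\,\E[F\mid\xi_0]\quad\text{for every nonnegative function $F$ of }(\xi_i)_{i\ge1}.
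\end{equation}
\end{description}

Assumption \Arho{} is the mixing assumption of \citet{Leh}. He assumes in addition that, for some $C_0>0$ and $\rho_0\in(0,1)$,
\begin{equation}\label{eq:forget}
|\log p^*(y_0\mid y_{-k}^{-1})-\log p^*(y_0\mid y_{-k'}^{-1})|\le C_0\rho_0^{\min(k,k')-1}\quad\text{for all $y$ and all }k,k'\ge1.
\end{equation}

\begin{lemma}\label{lem:ex}
\Aunif{} holds if \Arho{} and \eqref{eq:forget} hold. It also holds if $Y$ is a stationary HMM, on any state space, whose hidden chain has a $\rho$-mixing coefficient smaller than $1$ at some lag. This includes every irreducible aperiodic finite chain.
\end{lemma}

\begin{proof}
In the first case take $\xi=Y$. Summing \eqref{eq:forget} over time gives $p^*(y_1^m\mid y_{-k}^0)\le\Gamma p^*(y_1^m\mid y_0)$ with $\Gamma=\exp(C_0/(1-\rho_0))$. Then \eqref{eq:qm} follows by martingale convergence and a monotone class argument.

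In the second case let $\xi_i=(X_i,Y_i)$, where $X$ is the hidden chain. This is a Markov chain, so $\Gamma=1$. Its $\rho$-mixing coefficients are those of $X$. They are submultiplicative, hence they decay exponentially.
\end{proof}

\subsection{Model assumptions}

The assumptions involve one number $D\ge1$, which may depend on $n$. Define the envelope
\[
b(y)=\sup_{\theta\in\Sb}\Big|\log\Big(K^{-1}\sum_{x\in[K]}\gamma_x(y)\Big)\Big|,
\]
which we assume to be measurable.
\begin{description}
\item[{[Afloor]}] For all $\theta\in\Sb$, every entry of $\pi$ and $Q$ is at least $e^{-D}$.
\item[{[Atail]}] $\E[b(Y_1)\one_{b(Y_1)>D}]\le2Dn^{-3}$.
\item[{[Aentropy]}] There exist $m_M\ge0$ and $\Caux=\Caux(K,M)\ge1$ such that, for all $\delta>0$, the set $\{\gamma_x\one_{b\le D}:\theta\in S_{K,M},\,x\in[K]\}$ can be split into at most $\max(\Caux/\delta,1)^{m_M}$ classes of diameter at most $\delta$ in supremum norm.
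\end{description}
Fix weights $w_M\ge0$ with $\sum_Me^{-w_M}\le e-1$. The complexity of $S_{K,M}$ is
\[
H_{K,M}=w_M+K^2\log(nD)+m_MK\big(D+\log(n\Caux)\big).
\]

\subsection{Limit of the normalized log-likelihood}

The sequence $\E\log p^*(Y_1^k)$ is nonnegative and superadditive. Therefore
\begin{equation}\label{eq:lstar}
l^*:=\lim_k\frac1k\E\log p^*(Y_1^k)=\sup_k\frac1k\E\log p^*(Y_1^k).
\end{equation}
We show in Section~\ref{sec:proof} that $l(\theta)=\lim_kk^{-1}\E\log p_\theta(Y_1^k)$ exists and is finite. The loss is the one used by \citet{Leh}:
\[
\KK(\theta)=l^*-l(\theta)=\lim_k\frac1k KL\big(p^*(y_1^k)\,\|\,p_\theta(y_1^k)\big)\ge0 .
\]

Assumption [Afloor] creates almost no bias. Given any HMM $\theta_0=(K,\pi_0,Q_0,\gamma)$ with $K\le e^D$, let $\theta$ have uniform initial law, the same emission densities, and transition probabilities $(1-Ke^{-D})Q_0(x,x')+e^{-D}$. Then
\begin{equation}\label{eq:floor}
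p_\theta(y_1^k)\ge K^{-1}(1-Ke^{-D})^kp_{\theta_0}(y_1^k).
\end{equation}
If $K\le n$ and $D\ge2\log n$, this increases the divergence rate by at most $2/n$. The estimator can therefore compete with all transition matrices, including those with zero entries.

\section{Main results}\label{sec:main}

\subsection{Oracle inequality for the prediction error}

\begin{theorem}\label{th:main}
Assume \textup{[Afloor]}, \textup{[Atail]}, \textup{[Aentropy]} and one of \Aunif, \Arho, \Aalpha. For $\eta\in(0,1]$, let
\[
\kappa=\begin{cases}1/\eta&\text{under \Aunif},\\ 1/\eta+\log n&\text{under \Arho},\\ (\log n)/\eta&\text{under \Aalpha}.\end{cases}
\]
There exist $A$ and $C_\pen$, depending only on the constants and mixing rates in the assumption on $\Pb^*$, such that the following holds. If
\begin{equation}\label{eq:pen}
\pen(K,M)\ge C_\pen\,\kappa\,\frac{DH_{K,M}}{n}\quad\text{for all }K,M,
\end{equation}
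then for all $t\ge1$, with probability at least $1-e^{-t}-2n^{-2}$,
\begin{equation}\label{eq:oracle}
\KK(\hat\theta)\le(1+\eta)\inf_{K,M}\Big\{\inf_{\theta\in S_{K,M}}\KK(\theta)+\pen(K,M)\Big\}+A\kappa\frac{Dt}{n}.
\end{equation}
\end{theorem}

The next result makes no assumption on the dependence of the process.

\begin{theorem}\label{th:beta}
Assume \textup{[Afloor]}, \textup{[Atail]} and \textup{[Aentropy]}. Let $g\ge1$ be an integer, $\eta\in(0,1]$ and $\kappa=(g+1/\eta)/\eta$. There exist numerical constants $A$ and $C_\pen$ such that, if \eqref{eq:pen} holds, then for all $t\ge1$ and $\delta\in(0,1)$, with probability at least $1-e^{-t}-2n^{-2}-\delta$, inequality \eqref{eq:oracle} holds with $AD\beta(g)/\delta$ added to its right-hand side.
\end{theorem}

Let us specialize to the setting of \citet{Leh}. Besides \Arho{} and \eqref{eq:forget}, he takes $K\le n$ and assumes that, for some $C_Q,C_\gamma\ge1$,
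\begin{equation}\label{eq:old}
\frac1{C_Q\log n}\le KQ(x,x'),\,K\pi(x)\le C_Q\log n,\qquad \Pb\big(b(Y_1)\ge C_\gamma u\log n\big)\le e^{-u}\quad(u\ge1).
\end{equation}
His bracketing assumption implies [Aentropy] for $D=3C_\gamma(\log n)^2$, with the same $m_M$ and $\Caux$. We do not need his two remaining assumptions, on the moments of $p^*$ and on the growth of $\Caux$.

\begin{corollary}\label{cor:old}
In this setting, there exist $A'$ and $C'$, depending on $C_*,c_*,C_0,\rho_0,C_\gamma$, such that for $n\ge C_Q$ inequality \eqref{eq:oracle} holds with residual $A't(\log n)^2/(\eta n)$ as soon as
\[
\pen(K,M)\ge\frac{C'}{\eta}\frac{(\log n)^2}{n}\Big\{w_M+K^2\log n+m_MK\big((\log n)^2+\log\Caux\big)\Big\}.
\]
Without \eqref{eq:forget}, the same holds with $1/\eta$ replaced by $1/\eta+\log n$.
\end{corollary}

\begin{proof}
Take $D=3C_\gamma(\log n)^2$. The entries of $\pi$ and $Q$ are at least $n^{-3}\ge e^{-D}$. Integrating the tail in \eqref{eq:old} gives $\E[b\one_{b>D}]\le(D+C_\gamma\log n)n^{-3}\le2Dn^{-3}$. Apply Lemma~\ref{lem:ex} and Theorem~\ref{th:main}.
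\end{proof}

\subsection{Optimality of the oracle inequality}

The following lower bound applies to every estimator with values in the model.

\begin{theorem}\label{th:low}
There is a numerical constant $c>0$ with the following property. Let $0<\eta\le1/352$, $D\ge8\log n$, $\Caux\ge1$ and $t\ge1$, and let $K,m,\Lambda$ be positive integers. Set $H=mK(D+\log\Caux)$ and assume that
\[
B:=\frac{\Lambda(H+t)}{\eta^2n}\le1 .
\]
There exist a finite space $(\mathcal Y,\lambda)$, a model $S$ with $K$ states, and a finite family $\mathcal P$ of stationary laws such that:
\begin{itemize}
\item $S$ satisfies $b\le D$, \textup{[Afloor]}, and \textup{[Aentropy]} with constants $m$ and $\Caux$;
\item every law in $\mathcal P$ satisfies $\beta(d)\le B\one_{d<\Lambda}$ for all $d\ge1$;
\item for every estimator $\hat\theta\in S$, the quantity $\mathcal E=\KK(\hat\theta)-(1+\eta)\inf_S\KK$ satisfies
\[
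\max_{\Pb\in\mathcal P}\Pb\Big(\mathcal E\ge c\frac{\Lambda DH}{\eta n}\Big)\ge\frac1{22},\qquad
\max_{\Pb\in\mathcal P}\Pb\Big(\mathcal E\ge c\frac{\Lambda Dt}{\eta n}\Big)\ge\frac{e^{-t}}4 .
\]
\end{itemize}
\end{theorem}

For a single model with $w_M=0$ and $m\ge K$, the complexity $H_{K,M}$ lies between $H$ and $4H$. Theorem~\ref{th:low} can then be compared directly with the upper bounds.
\begin{itemize}
\item For $\Lambda=1$ the data are independent. Under \Aunif, both the penalty and the residual of Theorem~\ref{th:main} are thus optimal up to constants. The same is true under \Arho{} when $\eta\le1/\log n$.

\item Take $\Lambda=\lfloor\frac14\log n\rfloor$ and $H+t\le\eta^2\sqrt n$. Then $B\le e^{-\Lambda}$, so $\alpha(d)\le e^{-d}$ for all $d$. The additional factor $\log n$ under \Aalpha{} is thus necessary.

\item Take $\Lambda=1$, $D=\frac12(\log n)^2$ and $H+t\le\eta^2\sqrt n$, with $n$ large. The construction then satisfies the assumptions of \citet{Leh}, as checked in Appendix~\ref{app:low}. The powers $(\log n)^2$ and $(\log n)^4$ in Corollary~\ref{cor:old} cannot be lowered.

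\item Let $\bar\beta\le1$ be any nonincreasing sequence. Take $t=1$ and let $\Lambda$ be the largest integer with $2\Lambda H\le\eta^2n\bar\beta(\Lambda)$, assuming that one exists. Theorem~\ref{th:beta} with $g=\Lambda+1$ matches the lower bound, for fixed $\eta$ and a fixed high confidence level. Over processes with $\beta\le\bar\beta$, the optimal remainder therefore has order
\[
D\inf_{g\ge1}\Big\{\frac{gH}{n}+\bar\beta(g)\Big\}.
\]
For $\bar\beta(g)=g^{-a}$ this is $D(H/n)^{a/(a+1)}$.
\end{itemize}

\subsection{Adaptive estimation with location-scale mixtures}

Let $\mathcal Y=\mathbb R$ and let $\lambda$ be the Cauchy law, with Lebesgue density $G$. Let $\psi$ be the Lebesgue density proportional to $e^{-y^p}$, for an even integer $p\ge2$. For $K,M\le n$, let $S_{K,M}$ consist of the HMMs whose initial and transition probabilities are at least $n^{-4}$ and whose emission densities are $n^{-2}+(1-n^{-2})f$, where
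\begin{equation}\label{eq:mix}
f(y)=\frac1{G(y)}\sum_{i=1}^M\frac{a_i}{s_i}\psi\Big(\frac{y-\mu_i}{s_i}\Big),\qquad a_i\ge0,\quad\sum_ia_i=1,\quad|\mu_i|\le n,\quad\frac1n\le s_i\le n .
\end{equation}

\begin{corollary}\label{cor:rate}
Let $Y$ be a stationary finite HMM with an irreducible aperiodic transition matrix $Q^*$ and emission densities $\gamma_x^*$. Assume that for all large $M$ there are mixtures $f_{M,x}$ of the form \eqref{eq:mix}, with $n$ replaced by $M$, such that
\begin{equation}\label{eq:approx}
\max_xKL(\gamma_x^*\|f_{M,x})=O\big(M^{-2\nu}(\log M)^{2\nu\sigma}\big)
\end{equation}
for some $\nu>0$ and $\sigma\ge0$. Let $\pen(K,M)=C'(KM+K^2)(\log n)^2/n$, with $C'$ large enough in terms of $Q^*$ and $p$. Then there is a constant $C$ such that, almost surely, for all large $n$,
\[
\KK(\hat\theta)\le C\Big(\frac{(\log n)^{2+\sigma}}{n}\Big)^{\frac{2\nu}{2\nu+1}}.
\]
\end{corollary}

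Building on \citet{KRV}, \citet{Leh} shows that \eqref{eq:approx} holds with $\sigma=p/\tau$ under his conditions (C1)--(C4). These describe densities with a locally $\nu$-H\"older logarithm and tails $O(e^{-c|y|^\tau})$. His rate has the same power of $n$, but it carries the factor $(\log n)^{18+\sigma-(16+\sigma)/(2\nu+1)}$ and requires all entries of $Q^*$ to be positive.

\section{Perspectives}\label{sec:persp}

Some questions remain open. Under \Arho{} alone, we do not know whether the additive term $\log n$ in $\kappa$ is needed when $\eta$ is much larger than $1/\log n$. The lower bound does not address the term $K^2\log(nD)$ when it dominates the complexity. It also does not address the exact dependence on $\eta$ in Theorem~\ref{th:beta}. Finally, the constant $C_\pen$ of Theorem~\ref{th:main} depends on the unknown dependence of the process, and a calibration from the data would be useful.

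The hidden Markov structure is used only in Lemma~\ref{lem:det} below. The method should therefore extend to other models with an almost additive log-likelihood, such as HMMs on a compact state space.

\section{Proof of the oracle inequalities}\label{sec:proof}

\subsection{Overview of the proof}

If $l^*=\infty$ there is nothing to prove, so assume $l^*<\infty$. The letter $C$ denotes constants that may change from line to line and have the same dependence as $A$.

The first step is deterministic. Let $\tilde p_\theta$ be defined by \eqref{eq:lik}, with every $\gamma_x(y)$ replaced by $1$ when $b(y)>D$.

\begin{lemma}\label{lem:det}
Assume \textup{[Afloor]} and \textup{[Aentropy]}, and let $\theta\in\Sb$.
\begin{enumerate}
\item For adjacent intervals $I$ and $J$, $|\log p_\theta(y_{I\cup J})-\log p_\theta(y_I)-\log p_\theta(y_J)|\le D$. The same holds for $\tilde p_\theta$, and $|\log\tilde p_\theta(y_1)|\le2D$.
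\item $|\log p_\theta(y_I)-\log\tilde p_\theta(y_I)|\le3\sum_{i\in I}b(y_i)\one_{b(y_i)>D}$.
\item Each nonempty $S_{K,M}$ has a finite subset $S'_{K,M}$ such that $\log|S'_{K,M}|+w_M+K\le3H_{K,M}$, and such that every $\theta\in S_{K,M}$ has a representative $\theta'\in S'_{K,M}$ with
\[
|\log\tilde p_\theta(y_1^k)-\log\tilde p_{\theta'}(y_1^k)|\le D+2k/n\quad\text{for all $k$ and $y_1^k$.}
\]
\end{enumerate}
\end{lemma}

By [Atail], all these log-likelihoods are integrable. Point 1 and Fekete's lemma show that $l(\theta)$ exists and that
\begin{equation}\label{eq:fek}
|\E\log p_\theta(Y_1^k)-kl(\theta)|\le D\quad\text{for all }k .
\end{equation}
The same holds for $\tilde p_\theta$, with a limit $\tilde l(\theta)$ such that $|\tilde l(\theta)|\le3D$. Points 2 and 3 then give
\begin{equation}\label{eq:close}
|l(\theta)-\tilde l(\theta)|\le6Dn^{-3}\le\frac D{2n},\qquad|\KK(\theta)-\KK(\theta')|\le\frac{3D}n .
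\end{equation}

The second step identifies the structure of log-likelihood ratios. Consider variables $Z_I=z_{|I|}(Y_I)$ indexed by finite intervals, where the $z_k$ are measurable functions and $Z_\emptyset=0$. Write
\[
\oZ_I=\max_{J\subset I}|Z_J|,\qquad\oZ_\ell=\oZ_{[1,\ell]},
\]
the maximum being over subintervals. We call $Z$ \emph{almost additive with rate} $\epsilon\ge1/n$ if:
\begin{description}
\item[(Z1)] $|Z_{\{i\}}|\le1$, and $|Z_{I\cup J}-Z_I-Z_J|\le1$ for adjacent $I,J$;
\item[(Z2)] $|\E Z_I|\le1$ for all $I$;
\item[(Z3)] $\Pb(\oZ_\ell>x)\le(1+\ell\epsilon)/x$ for all $\ell\ge1$ and $x>0$.
\end{description}

\begin{lemma}\label{lem:Z}
Let $\theta,\bar\theta\in\Sb$ and $\mu=\tilde l(\theta)-\tilde l(\bar\theta)$. Then
\[
Z_I=\frac{\log\tilde p_\theta(Y_I)-\log\tilde p_{\bar\theta}(Y_I)-\mu|I|}{104\,D}
\]
is almost additive with rate $\epsilon=(\KK(\theta)+\KK(\bar\theta))/D+1/n$.
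\end{lemma}

The third step turns the weak bound (Z3) into a Bernstein inequality.

\begin{theorem}\label{th:conc}
Let $Z$ be almost additive with rate $\epsilon$, and let $s\ge1$.
\begin{enumerate}
\item Let $(v,v')$ equal $(1,1)$ under \Aunif, $(1,\log n)$ under \Arho, and $(\log n,\log n)$ under \Aalpha. With probability at least $1-e^{-s}$,
\[
Z_{[1,n]}\le C\big(\sqrt{vn\epsilon s}+v's\big).
\]
\item For $g\ge1$, let $B_g=\sum_{0\le c<n}\one_{\Delta_c(g)>1/4}$. For any stationary process, with probability at least $1-e^{-s}$,
\[
Z_{[1,n]}\le C\Big(\sqrt{gn\epsilon s}+gs+\frac{n\epsilon}g+n\beta(g)\Big)+2B_g ,
\]
where $C$ is numerical.
\end{enumerate}
\end{theorem}

This theorem is proved in Appendix~\ref{app:conc}. We can now conclude.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $\bar K$, $\bar M$ and $\bar\theta\in S_{\bar K,\bar M}$ such that $\KK(\bar\theta)+\pen(\bar K,\bar M)$ is within $1/n$ of its infimum. For each $(K,M)$ and each $\theta'\in S'_{K,M}$, apply Lemma~\ref{lem:Z} and point 1 of Theorem~\ref{th:conc} to the pair $(\theta',\bar\theta)$, with $s=t+3H_{K,M}$. The total probability of failure is at most $e^{-t}\sum_{K,M}e^{-w_M-K}\le e^{-t}$.

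Since $v/\eta+v'\le2\kappa$, the inequality $2\sqrt{xy}\le x+y$ gives, outside this event,
\[
\log\frac{\tilde p_{\theta'}(Y_1^n)}{\tilde p_{\bar\theta}(Y_1^n)}\le n\big(\tilde l(\theta')-\tilde l(\bar\theta)\big)+\frac\eta3\,nD\epsilon+C\kappa Ds .
\]
By \eqref{eq:close} and point 3 of Lemma~\ref{lem:det}, it follows that for all $K$, $M$ and $\theta\in S_{K,M}$,
\begin{equation}\label{eq:unif}
\frac1n\log\frac{\tilde p_\theta(Y_1^n)}{\tilde p_{\bar\theta}(Y_1^n)}\le\Big(1+\frac\eta3\Big)\KK(\bar\theta)-\Big(1-\frac\eta3\Big)\KK(\theta)+C\kappa\frac{D(t+H_{K,M})}n .
\end{equation}

By [Atail], with probability at least $1-2n^{-2}$ we have $b(Y_i)\le D$ for all $i\in[n]$. Then $\tilde p_\theta(Y_1^n)=p_\theta(Y_1^n)$ for all $\theta$, and the left-hand side of \eqref{eq:unif} at $\hat\theta$ is at least $\pen(\hat K,\hat M)-\pen(\bar K,\bar M)$. If $C_\pen\ge C$, we obtain
\[
\Big(1-\frac\eta3\Big)\KK(\hat\theta)\le\Big(1+\frac\eta3\Big)\KK(\bar\theta)+\pen(\bar K,\bar M)+C\kappa\frac{Dt}n .
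\]
The result follows because $(1+\eta/3)/(1-\eta/3)\le1+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:beta}]
Repeat the proof using point 2 of Theorem~\ref{th:conc} with gap $g'=g+\lceil C_1/\eta\rceil$. Choose the numerical constant $C_1$ so that the term $n\epsilon/g'$ contributes at most $\eta nD\epsilon/6$ to the log-likelihood ratio. This gives \eqref{eq:unif} with the additional term $CD(\beta(g)+B_{g'}/n)$. The variable $B_{g'}$ is the same for all parameters, and $\E B_{g'}\le4n\beta(g)$. One application of Markov's inequality finishes the proof.
\end{proof}

\subsection{Proofs}

\subsubsection{Proof of Lemma~\ref{lem:det}}

Splitting \eqref{eq:lik} in two replaces one factor $Q(x,x')$ by $\pi(x')$, and the ratio of these factors lies in $[e^{-D},e^D]$. Moreover [Afloor] forces $K\le e^D$, so $K\pi(x)\in[e^{-D},e^D]$. This proves point 1.

Now view \eqref{eq:lik} as a function of the vector $h=(\gamma_x(y_i))_x$ at one time $i$, the vectors at the other times being arbitrary, nonnegative and nonzero. It is a linear form $\sum_xa_xh_x$. Changing the state at time $i$ affects at most two factors in $[e^{-D},1]$, so $a_x\le e^{2D}a_{x'}$ for all $x,x'$. Hence
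\begin{equation}\label{eq:lin}
e^{-2D}\,\frac1K\sum_xh_x\le\frac{\sum_xa_xh_x}{\sum_xa_x}\le e^{2D}\,\frac1K\sum_xh_x .
\end{equation}
Replacing $h$ by the constant vector $1$ therefore changes the log-likelihood by at most $b(y_i)+2D$. Doing so successively at the times where $b(y_i)>D$ proves point 2.

For point 3, split $[-D,0]$ into at most $2nD$ intervals of length at most $1/n$, and apply [Aentropy] with $\delta=e^{-3D}/n$. Put two parameters in the same cell if each $\log Q(x,x')$ falls in the same interval and each $\gamma_x\one_{b\le D}$ falls in the same class. Choose one representative in each nonempty cell. Then
\[
\log|S'_{K,M}|\le K^2\log(2nD)+m_MK\big(3D+\log(n\Caux)\big),
\]
which gives the bound on the cardinality.

Within a cell, changing $\pi$ changes $\log\tilde p_\theta(y_1^k)$ by at most $D$, and changing $Q$ changes it by at most $k/n$. For truncated emission vectors, the ratio in \eqref{eq:lin} is at least $e^{-3D}$. Changing the emission vector at one time thus changes the log-likelihood by at most $\log(1+\delta e^{3D})\le1/n$. \qed

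\subsubsection{Proof of Lemma~\ref{lem:Z}}

Let $X_I=104DZ_I$. By Lemma~\ref{lem:det} and \eqref{eq:fek}, we have $|X_{\{i\}}|\le10D$, the defect of additivity of $X$ is at most $2D$, and $|\E X_I|\le2D$. This proves (Z1) and (Z2).

Let $U_k(\theta)=\log p^*(Y_1^k)-\log p_\theta(Y_1^k)$. The sequence $e^{-U_k(\theta)}$ is a nonnegative supermartingale with mean at most $1$. By Jensen's inequality, $U_k(\theta)$ is a submartingale, and its negative part has mean at most $1$. By \eqref{eq:lstar} and \eqref{eq:fek}, $\E U_\ell(\theta)\le\ell\KK(\theta)+D$. Set $L=D(1+\ell\epsilon)$. The maximal inequalities for the submartingale and for the supermartingale give
\[
\Pb\Big(\max_{k\le\ell}|U_k(\theta)|>x\Big)\le\frac{\ell\KK(\theta)+D+1}x+e^{-x}\le\frac{3L}x .
\]
The same holds for $\bar\theta$.

Let $T=\sum_{i=1}^\ell b(Y_i)\one_{b(Y_i)>D}$, so that $\E T\le L$. By \eqref{eq:close}, $|\mu|\le D\epsilon$. Points 1 and 2 of Lemma~\ref{lem:det} give
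\[
\max_{I\subset[1,\ell]}|X_I|\le2\max_{k\le\ell}|X_{[1,k]}|+2D\le2\Big(\max_{k\le\ell}|U_k(\theta)|+\max_{k\le\ell}|U_k(\bar\theta)|+6T+L\Big).
\]
The left-hand side thus exceeds $8x$ with probability at most $(3+3+6+1)L/x$. This is (Z3). \qed

\appendix

\section{Proofs of the lower bound and of the adaptive rate}\label{app:low}

\subsection{Proof of Theorem~\ref{th:low}}

We use Assouad's method and the Bretagnolle--Huber inequality \citep[Chapter 2]{Tsy}: for any event $E$,
\[
P(E)+P'(E^c)\ge\tfrac12e^{-KL(P\|P')}.
\]
The true processes make rare long excursions. \citet{Ada} used this mechanism to show that Bernstein's inequality for Markov chains must lose a logarithm.

\paragraph{The model.}
Let $r_0=\lfloor m(\log\Caux+D/8)\rfloor$ and $r=Kr_0$, so that $H/16\le r\le H\le n$. Let $\mathcal Y=\{0\}\cup([r]\times\{-1,1\})$, with $\lambda(0)=1/2$ and $\lambda(j,\sigma)=1/(4r)$. Split $[r]$ into groups $J_1,\dots,J_K$ of size $r_0$.

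For $\omega\in\{-1,1\}^r$, let $\theta_\omega$ have uniform $\pi$ and $Q$, and emission densities
\[
\gamma_x(j,\sigma)=e^{-D}+K(e^{-D/2}-e^{-D})\one_{j\in J_x,\ \sigma=\omega_j},\qquad\gamma_x(0)=f_0:=2-\tfrac12(e^{-D/2}+e^{-D}).
\]
These integrate to $1$. Under $\theta_\omega$ the observations are independent. Their density is $f_0$ at $0$, $e^{-D/2}$ at $(j,\omega_j)$, and $e^{-D}$ at $(j,-\omega_j)$. Let $S$ be the set of all $\theta_\omega$. Then $b\le D$, and [Afloor] holds because $K\le n\le e^{D/8}$.

There are at most $K2^{r_0}$ emission densities, and they form a set of diameter at most $Ke^{-D/2}\le e^{-D/4}$. One class suffices when $\delta\ge e^{-D/4}$. For smaller $\delta$ we have $K2^{r_0}\le(\Caux e^{D/4})^m\le(\Caux/\delta)^m$. So [Aentropy] holds.

\paragraph{The true laws.}
Let $a=176\eta\le1/2$, $h\in\{r,t\}$ and $p_0=h/(6na^2)$. Note that $2\Lambda p_0\le B\le1$. Let $(\zeta_i)$ be independent, equal to $0$ with probability $1-p_0$ and to $(j,\sigma)$ with probability $p_0(1+a\sigma\omega_j)/(2r)$. Let $Y_i$ be the last nonzero value among $\zeta_{i-\Lambda+1},\dots,\zeta_i$, and $Y_i=0$ if there is none. The family $\mathcal P$ consists of the laws of $Y$ obtained as $h$ and $\omega$ vary.

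Let $q=\Pb(Y_1\ne0)=1-(1-p_0)^\Lambda$, so that $\Lambda p_0/2\le q\le\Lambda p_0$. Clearly $\beta(d)=0$ for $d\ge\Lambda$. On the event $\{Y_0=0\}$, of probability $1-q$, the conditional law of the future given $\F_0$ is a fixed law. Hence $\Delta_0(d)\le q$ on this event, and $\beta(d)\le2q\le B$.

\paragraph{The losses.}
Let the true law have index $\omega$, and let $d_H$ be the Hamming distance. Since $\Pb(Y_1=(j,\sigma))=q(1+a\sigma\omega_j)/(2r)$,
\[
l(\theta_{\omega'})=(1-q)\log f_0-\frac{3qD}4+\frac{qaD}{4r}\sum_j\omega_j\omega'_j,\qquad\KK(\theta_{\omega'})-\KK(\theta_\omega)=\frac{qaD}2\,\frac{d_H(\omega,\omega')}r .
\]
The probability of any trajectory is at most $1$, so $l^*\le-\E\log\lambda(Y_1)=(1-q)\log2+q\log(4r)$. Therefore
\[
\inf_S\KK=\KK(\theta_\omega)\le\log(2/f_0)+q\log(4r)+qD\le3qD .
\]
Here we used $4r\le e^D$ and $\log(2/f_0)\le e^{-D/2}\le n^{-4}\le qD$.

Write $\hat\theta=\theta_{\hat\omega}$. Whenever $d_H(\hat\omega,\omega)\ge r/22$, we get
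\begin{equation}\label{eq:exc}
\mathcal E\ge qD\Big(\frac a{44}-3\eta\Big)=qD\eta\ge\frac{\Lambda Dh}{12\cdot176^2\,\eta n}.
\end{equation}

\paragraph{Testing.}
If $\omega$ and $\omega'$ differ in $k$ coordinates, the divergence between the laws of one $\zeta_i$ is
\[
\frac{kp_0a}r\log\frac{1+a}{1-a}\le\frac{3kp_0a^2}r .
\]
The sample is a function of at most $2n$ of these variables. The divergence between the two laws of the sample is thus at most $kh/r$.

Take $h=r$ and $k=1$. Averaged over $\omega$, each coordinate of $\hat\omega$ is wrong with probability at least $1/(4e)>1/11$. Hence, for some $\omega$, $\E\,d_H(\hat\omega,\omega)\ge r/11$ and $\Pb(d_H(\hat\omega,\omega)\ge r/22)\ge1/22$.

Take $h=t$ and compare $\omega$ with $-\omega$, so that $k=r$. Under one of these two laws, $\hat\omega$ is at distance at least $r/2$ from the true index with probability at least $e^{-t}/4$. In both cases \eqref{eq:exc} concludes the proof. \qed

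\medskip
Finally, suppose that $\Lambda=1$, $D=\frac12(\log n)^2$ and $H+t\le\eta^2\sqrt n$. The data are independent, with density at most $3$, and $q\le n^{-1/2}$. Since $b(0)\le\log2$, for $u\ge1$ we have
\[
\Pb(b(Y_1)\ge u\log n)\le q\one_{u\le\frac12\log n}\le e^{-u}.
\]
So \eqref{eq:forget} and \eqref{eq:old} hold, with $C_Q=C_\gamma=1$. The classes used for [Aentropy] are brackets of the same size, and $\log\Caux\le n$. All the assumptions of \citet{Leh} are therefore met.

\subsection{Proof of Corollary~\ref{cor:rate}}

Let $z=(y-\mu)/s$. On the parameter range of \eqref{eq:mix}, $1+y^2\le3n^2(1+z^2)$. Hence $\psi(z)/(sG(y))$ is bounded by $C_pn^3$, and its derivatives in $\mu$ and $s$ are bounded by $C_pn^4$, for a constant $C_p$. For large $n$ this gives $b\le D:=4\log n$.

An emission density has $3M$ parameters, each in an interval of length at most $2n$. Moving all of them by at most $\delta$ changes the density by at most $3C_pn^4\delta$. So [Aentropy] holds with $m_M=3M$ and $\Caux=12C_pn^5$. With $w_M=M$, we get $H_{K,M}\le C(KM+K^2)\log n$. By Lemma~\ref{lem:ex}, Theorem~\ref{th:main} applies with $\kappa=\eta=1$.

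Let $\theta_0$ be the true HMM with each $\gamma_x^*$ replaced by $f_{M,x}$. Comparing the joint laws of hidden states and observations gives
\[
KL\big(p^*(y_1^k)\|p_{\theta_0}(y_1^k)\big)\le k\max_xKL(\gamma_x^*\|f_{M,x}).
\]
Modify its initial law and transitions as in \eqref{eq:floor}, and replace $f_{M,x}$ by $n^{-2}+(1-n^{-2})f_{M,x}$. For $M\le n$ and $n$ large, the result belongs to the model, and the divergence rate has increased by at most $C/n$.

Taking $t=2\log n$ in \eqref{eq:oracle}, we obtain that with probability at least $1-3n^{-2}$, for every large $M\le n$,
\[
\KK(\hat\theta)\le C\Big(M^{-2\nu}(\log n)^{2\nu\sigma}+\frac{M(\log n)^2}n\Big).
\]
Choose $M=\lceil(\log n)^\sigma(n/(\log n)^{2+\sigma})^{1/(2\nu+1)}\rceil$ and apply the Borel--Cantelli lemma. \qed

\section{Proof of the concentration inequality (Theorem~\ref{th:conc})}\label{app:conc}

By (Z1), adding an endpoint to an interval changes $Z$ by at most $2$. Moreover,
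\[
|Z_I|\le2|I|,\qquad\oZ_\ell\le2\max_{c\le\ell}|Z_{(0,c]}|+1 .
\]
The first bound shows that (Z3) remains true with $\min(\epsilon,2)$, so we assume $\epsilon\le2$. Let $\ell_0=\lceil1/\epsilon\rceil$. Then $\ell_0\le n$ and $1\le\ell_0\epsilon\le3$.

We first bound the second moment of $\oZ_\ell$. We then pass from a bound of constant probability on blocks of length $n/s$ to a bound of probability $1-e^{-s}$ on the whole sample.

\subsection{A second moment bound}

The next lemma is a version of the inequality of \citet{HJ}. It uses one forward and one backward stopping time.

\begin{lemma}\label{lem:HJ}
Fix $\ell$ and let $q(u)=\Pb(\oZ_\ell>u)$. For $u>0$ and every integer $g\ge1$,
\[
q(2u+2g+2)\le q(u)^2+\min\Big(\ell\sum_{d\ge g}\alpha(d),\ q(u)\sum_{d\ge g}\rho(d)\Big).
\]
\end{lemma}

\begin{proof}
On $\{\oZ_\ell>u\}$, let $\tau$ be the first $c\in[1,\ell]$ with $\oZ_{[1,c]}>u$, and let $\tau'$ be the last $c\in[1,\ell]$ with $\oZ_{[c,\ell]}>u$. Suppose that $\tau'-\tau<g$. Every subinterval of $[1,\ell]$ then splits into a subinterval of $[1,\tau)$, an interval of at most $g$ points, and a subinterval of $(\tau',\ell]$. So $\oZ_\ell\le2u+2g+2$. It follows that
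\[
q(2u+2g+2)\le\sum_{d\ge g}\sum_c\Pb(\tau=c,\ \tau'=c+d).
\]
We have $\{\tau=c\}\in\F_c$ and $\{\tau'=c+d\}\in\F^{c+d}$. Each term thus exceeds $\Pb(\tau=c)\Pb(\tau'=c+d)$ by at most
\[
\min\Big(\alpha(d),\ \rho(d)\sqrt{\Pb(\tau=c)\Pb(\tau'=c+d)}\Big).
\]
Sum these bounds, using $\sum_c\Pb(\tau=c)=\sum_c\Pb(\tau'=c)=q(u)$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:L2}
Under each assumption of point 1 of Theorem~\ref{th:conc}, $\E\oZ_N^2\le Cv(1+N\epsilon)$ for all $N$.
\end{lemma}

\begin{proof}
\emph{The case $N=\ell_0$.} Under \Aunif{} or \Arho, the coefficients $\rho(d)$ are summable. Under \Aalpha, $\alpha(d)$ decays exponentially. In each case there is $g\le Cv$ for which the minimum in Lemma~\ref{lem:HJ}, with $\ell=\ell_0$, is at most $q(u)/16+n^{-2}$.

By (Z3), $q(x)\le4/x$. Let $u_0=64g$ and $u_{j+1}=2u_j+2g+2$. Then $u_j\le2^{j+1}u_0$ and $q(u_j)\le1/16$. So $q(u_{j+1})\le q(u_j)/8+n^{-2}$, which gives $q(u_j)\le4\cdot8^{-j}/u_0+2n^{-2}$. Since $\oZ_{\ell_0}\le2n$,
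\[
\E\oZ_{\ell_0}^2=\int_0^{2n}2xq(x)\,dx\le8u_0+\sum_{j\ge0}u_{j+1}^2\frac{4\cdot8^{-j}}{u_0}+8\le Cv .
\]

\emph{The case $N=m\ell_0$.} We use a martingale approximation in the manner of \citet{Gor}. For $0\le k\le m$, let
\[
V_k=\E[Z_{(0,N]}\mid\F_{k\ell_0}],\qquad R_k=\E[Z_{(k\ell_0,N]}\mid\F_{k\ell_0}].
\]
Write $Z_{(c,N]}=\sum_{c<j\le N}W_j$ with $W_j=Z_{[j,N]}-Z_{(j,N]}$. The variable $W_j$ is $\F^j$-measurable and bounded by $2$. The covariance inequalities give
\[
\|\E[W_{c+d}\mid\F_c]-\E W_{c+d}\|_2\le\min\big(2\rho(d),\sqrt{32\alpha(d)}\big).
\]
This is summable in $d$. Together with (Z2), it shows that $\|R_k\|_2\le C$.

By (Z1), $|V_k-Z_{(0,k\ell_0]}-R_k|\le1$. Hence $\|V_k-V_{k-1}\|_2\le\|\oZ_{\ell_0}\|_2+C\le C\sqrt v$, and Doob's inequality yields $\|\max_k|V_k|\|_2\le C\sqrt{vm}$. Finally,
\[
\max_{c\le N}|Z_{(0,c]}|\le\max_k|V_k|+\max_k|R_k|+\max_{k<m}\oZ_{(k\ell_0,(k+1)\ell_0]}+2 .
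\]
Bounding the square of each of the last two maxima by the sum of the squares gives $\E\oZ_N^2\le Cvm$. For general $N$, take $m=\lceil N/\ell_0\rceil\le1+N\epsilon$.
\end{proof}

For point 1 of the theorem, fix $\ell=\lceil n/s\rceil$, and set $\Gamma=1$ when \eqref{eq:qm} is not used. By Lemma~\ref{lem:L2}, there is $u\ge1$ such that
\begin{equation}\label{eq:u}
\Pb(\oZ_{2\ell}>u)\le\frac1{6\Gamma},\qquad su\le C\big(\sqrt{vn\epsilon s}+v's\big).
\end{equation}
It remains to show that
\begin{equation}\label{eq:goal}
\Pb\big(Z_{[1,n]}>Cs(u+v')\big)\le2e^{-s}.
\end{equation}
The factor $2$ is then removed by replacing $s$ with $s+1$.

\subsection{Cutting the sample at stopping times}

The following argument is of John--Nirenberg type, with a set of exceptional times.

\begin{lemma}\label{lem:cut}
Let $Y$ be adapted to a filtration $(\G_c)$. Let $\ell\ge1$ and $g\ge0$ be integers, and let $u>0$. Let $\chi_c\in\{0,1\}$ be $\G_c$-measurable and such that
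\[
\Pb(\oZ_{(c+g,c+\ell]}>u\mid\G_c)\le\tfrac12\quad\text{on }\{\chi_c=0\}.
\]
Then for all $N\ge1$ and $s>0$, with probability at least $1-e^{-s}$,
\[
\max_{c\le N}|Z_{(0,c]}|\le2\sum_{0\le c<N}\chi_c+3(u+2g+4)\Big(\frac N\ell+1+s\Big).
\]
\end{lemma}

\begin{proof}
Starting from time $0$, cut the time axis into pieces as follows. Suppose that the last cut is at $c<N$. If $\chi_c=1$, cut at $c+1$. Otherwise, cut at the first $c'\le c+\ell$ with $\oZ_{(c+g,c']}>u$, or at $c+\ell$ if there is none, and call the piece \emph{regular}.

On every initial segment of a regular piece, $|Z|\le u+2g+3$. On the other pieces, $|Z|\le1$. Each junction costs at most $1$. It therefore suffices to bound the number $N_1$ of regular pieces by $3(N/\ell+1+s)$.

Let $N_2$ be the number of regular pieces of length $\ell$, so that $N_2\le N/\ell+1$. The cuts are stopping times, and given the past a regular piece has length $\ell$ with probability at least $1/2$. Since $e^{1/3}(1+e^{-1})/2\le1$, successive conditioning gives $\E\exp(N_1/3-N_2)\le1$. Markov's inequality concludes the proof.
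\end{proof}

In particular, if $\Pb(\oZ_\ell>u)\le1/4$ and $g\ge1$, the lemma applies with
\begin{equation}\label{eq:chi}
\G_c=\F_c,\qquad\chi_c=\one_{\Delta_c(g)>1/4}.
\end{equation}

\subsubsection{Proof of \eqref{eq:goal} under \Aunif}

If $\sum_d\sqrt{\phi(d)}<\infty$, choose $g\le C$ with $\phi(g)\le1/4$. The variables \eqref{eq:chi} vanish, and Lemma~\ref{lem:cut} gives \eqref{eq:goal}.

Now assume \eqref{eq:qm}. In this paragraph $\rho$ denotes the coefficients of $\xi$, and $R=\sum_{d\ge1}\rho(d)$. Let $\G_c=\sigma(\xi_i,i\le c)$ and $E_c=\{\oZ_{(c,c+\ell]}>u\}$. Let $\chi_c$ be the indicator that $\Pb(E_c\mid\xi_c)>1/(2\Gamma)$. By \eqref{eq:qm}, Lemma~\ref{lem:cut} applies with $g=0$. It remains to show that $X=\sum_{0\le c<n}\chi_c$ is at most $Cs$ with probability at least $1-e^{-s}$.

We first bound $\bar\chi=\E\chi_0$. Let $\tau'$ be the last $j\in[1,2\ell]$ with $\oZ_{[j,2\ell]}>u$, and $\tau'=0$ if there is none. For $j\ge1$ let $a_j=\Pb(\tau'=j)^{1/2}$. By \eqref{eq:u}, $\sum_{j\ge1}a_j^2\le1/(4\Gamma)$. For $0\le c<\ell$ we have $E_c\subset\{\tau'>c\}$, so
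\[
\Pb(E_c\mid\xi_c)\le\frac1{4\Gamma}+\sum_{d\ge1}\big(\Pb(\tau'=c+d\mid\xi_c)-\Pb(\tau'=c+d)\big).
\]
The term of index $d$ has $L^2$ norm at most $\rho(d)a_{c+d}$. Chebyshev's inequality and Young's convolution inequality give
\[
\ell\bar\chi\le16\Gamma^2\sum_{0\le c<\ell}\Big(\sum_{d\ge1}\rho(d)a_{c+d}\Big)^2\le4\Gamma R^2 .
\]

Next we bound the factorial moments of $X$. Let $c_1<\dots<c_k$, $d_j=c_{j+1}-c_j$ and $h_j=\E[\chi_{c_j}\cdots\chi_{c_k}\mid\xi_{c_j}]$. Applying \eqref{eq:qm} at time $c_{j+1}$ gives $h_j\le\Gamma\chi_{c_j}\E[h_{j+1}\mid\xi_{c_j}]$. Since $h_j$ vanishes outside an event of probability $\bar\chi$, we have $\E h_j\le\sqrt{\bar\chi}\,\|h_j\|_2$. Hence
\[
\|h_j\|_2\le\Gamma\big(\sqrt{\bar\chi}\,\E h_{j+1}+\rho(d_j)\|h_{j+1}\|_2\big)\le\Gamma\big(\bar\chi+\rho(d_j)\big)\|h_{j+1}\|_2 .
\]
As $\|h_k\|_2=\sqrt{\bar\chi}$, it follows that $\E[\chi_{c_1}\cdots\chi_{c_k}]\le\bar\chi\prod_{j<k}\Gamma(\bar\chi+\rho(d_j))$.

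Sum this over $0\le c_1<\dots<c_k<n$, using $1\le e^{n/\ell}\prod_je^{-d_j/\ell}$ and $\sum_{d\ge1}e^{-d/\ell}\le\ell$. With $W=1+\Gamma(4\Gamma R^2+R)$, this gives $\E\binom Xk\le n\bar\chi\,e^{n/\ell}W^{k-1}$. Therefore
\[
\E\Big(1+\frac1{2W}\Big)^X\le1+\frac{n\bar\chi}We^{n/\ell}\le1+\frac n\ell e^{n/\ell}\le e^{2s}.
\]
Markov's inequality gives the required bound on $X$. \qed

\subsubsection{Proof of point 2 of Theorem~\ref{th:conc}}

Use the variables \eqref{eq:chi}, for which $\E\chi_c\le4\beta(g)$. Let $\ell_1=g\ell_0$. By (Z3), $\Pb(\oZ_{\ell_1}>16g)\le1/4$. For $I_k=((k-1)\ell_1,k\ell_1]$, set
\[
T_k=4\sum_{c\in I_k}\chi_{c-1},\qquad W_k=(\oZ_{I_k}-T_k)^+ .
\]
Lemma~\ref{lem:cut} with $N=\ell=\ell_1$ shows that $\|W_k\|_2\le Cg$. Also $\E T_k\le16\ell_1\beta(g)$.

Let $A_k$ be $Z_{I_k}$ clipped to $[-W_k,W_k]$. It is $\F_{k\ell_1}$-measurable, and $|Z_{I_k}-A_k|\le T_k$. Since $|Z_{I_k}|\le2\ell_1$ and $\ell_1\ge g$, condition (Z2) and the definition of $\beta$ give
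\[
\|\E[A_k\mid\F_{(k-2)\ell_1}]\|_1\le\|\E[Z_{I_k}\mid\F_{(k-2)\ell_1}]\|_1+\E T_k\le1+C\ell_1\beta(g).
\]
For $k$ of fixed parity, the variables $A_k-\E[A_k\mid\F_{(k-2)\ell_1}]$ are martingale differences with $L^2$ norm at most $Cg$. Moreover $\E\max_{k\le m}\oZ_{I_k}\le Cg\sqrt m+\sum_{k\le m}\E T_k$. Doob's inequality and (Z1) then give
\[
\E\oZ_{m\ell_1}\le C\big(g\sqrt m+m+m\ell_1\beta(g)\big).
\]

Take $m=\lceil n/(s\ell_1)\rceil$ and $\ell=m\ell_1$. Let $u=16g$ if $m=1$, and $u=1+4\E\oZ_\ell$ otherwise. Then $\Pb(\oZ_\ell>u)\le1/4$. When $m\ge2$ we have $m\le2n/(s\ell_1)\le2n\epsilon/(sg)$. So in both cases
\[
s(u+g)\le C\Big(\sqrt{gn\epsilon s}+gs+\frac{n\epsilon}g+n\beta(g)\Big).
\]
Since $n/\ell\le s$, Lemma~\ref{lem:cut} with $N=n$ concludes the proof. \qed

\subsection{Proof of \eqref{eq:goal} under \Aalpha{} or \Arho}

Both assumptions give $\alpha(d)\le C_*e^{-c_*d}$, and $v'=\log n$. Let $\ell$ and $u$ be as in \eqref{eq:u}.

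\paragraph{Exponential moment on one block.}
Choose integers $g_j\le C(2^j+\log n)$ with $n\sum_{d\ge g_j}\alpha(d)\le\frac14\exp(-2^{j+1})$. Let $u_0=u$ and $u_{j+1}=2u_j+2g_j+2$. Since $q(u_0)\le1/6\le1/(2e)$, Lemma~\ref{lem:HJ} gives by induction
\[
\Pb(\oZ_\ell>u_j)\le\tfrac12\exp(-2^j),\qquad u_j\le2^j\big(u+C(j+\log n)\big).
\]
Because $\oZ_\ell\le2n$, only the indices with $2^j\le4n$ matter. Hence $\Pb(\oZ_\ell>Cx(u+\log n))\le e^{-x}$ for all $x\ge1$. So $\E e^{z\oZ_\ell}\le3$ for $z=c/(u+\log n)$, where $c$ is a small constant.

\paragraph{Decoupling.}
We use the Cantor-type blocking of \citet{MPR}. Let $J=\lceil\log_2(n/\ell)\rceil$. Decreasing $c$, we may assume that $z\le1$ and $4zJ\le c_*$. Let $L_0=\ell$ and $A_0=[1,\ell]$, and for $j<J$ let
\[
L_{j+1}=2L_j+\lfloor L_j/J\rfloor,\qquad A_{j+1}=A_j\cup\big(A_j+L_j+\lfloor L_j/J\rfloor\big).
\]
Then $A_j\subset[1,L_j]$ consists of $2^j$ blocks of length $\ell$, and $L_J\le2^{J+1}\ell$.

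For $h\in\mathbb Z$, let $\Sigma_j^h$ be the sum of $Z_{(I+h)\cap[1,n]}$ over the blocks $I$ of $A_j$. Let $\Phi_j=\sup_h\E e^{z\Sigma_j^h}$, so that $\Phi_0\le3$. The variable $\Sigma_{j+1}^h$ is the sum of two variables of level $j$. Each is bounded by $2L_j$, and they depend on times at distance at least $L_j/J$. The covariance inequality gives
\[
\Phi_{j+1}\le\Phi_j^2+4C_*\exp\big(4zL_j-c_*L_j/J\big)\le\Phi_j^2+4C_* .
\]
Thus $\Psi_j=(1+4C_*)\max(\Phi_j,1)$ satisfies $\Psi_{j+1}\le\Psi_j^2$, and $\log\Phi_J\le C2^J$.

\paragraph{Averaging over shifts.}
The gaps are handled by averaging, as in \citet{Hoe}. For $i\in[n]$, let $W_i=Z_{(0,i]}-Z_{(0,i-1]}$. By (Z1), $\sum_{i\in I}W_i\le Z_I+1$ for every interval $I\subset[1,n]$.

Let $h$ range over the $N=n+L_J-1$ integers from $1-L_J$ to $n-1$. Each $i\in[n]$ belongs to $A_J+h$ for exactly $2^J\ell$ values of $h$. Hence
\[
\frac{2^J\ell}N\,Z_{[1,n]}\le\frac1N\sum_h\Sigma_J^h+2^J .
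\]
Here $2^J\ell/N\ge1/3$ and $2^J\le2n/\ell\le2s$. By Jensen's inequality,
\[
\E\exp\Big(z\frac{2^J\ell}NZ_{[1,n]}\Big)\le e^{z2^J}\Phi_J\le e^{Cs}.
\]
Chernoff's bound gives $Z_{[1,n]}\le3(C+1)s/z$ with probability at least $1-e^{-s}$. This is \eqref{eq:goal}, and it completes the proof of Theorem~\ref{th:conc}. \qed

\end{document}
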